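\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THM}{Th\'eor\`eme}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Functions on neighborhoods with a fibration]{On the meromorphic functions of a neighborhood with ample normal bundle and one transverse fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one transverse fibration forces a neighborhood of a projective manifold with ample normal bundle to have the maximal number of independent meromorphic functions, when the dimension is large compared with the codimension. Along abelian varieties and many products, the fibration always exists.

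\smallskip

\noindent{\bf R\'esum\'e.}
Nous montrons qu'une seule fibration transverse force un voisinage \`a fibr\'e normal ample d'une vari\'et\'e projective \`a poss\'eder le nombre maximal de fonctions m\'eromorphes ind\'ependantes, lorsque la dimension est grande devant la codimension.
\end{abstract}

\maketitle

\section{Introduction (version fran\c caise)}
Soit $Y$ une sous-vari\'et\'e projective connexe, de dimension $n$ et de codimension $c$, d'une vari\'et\'e complexe $X$. Supposons son fibr\'e normal ample. Falla Luza, Loray et Pereira \cite{FLP} ont demand\'e si le corps $\CC(X,Y)$ des fonctions m\'eromorphes au voisinage de $Y$ est de degr\'e de transcendance $\dim X$ d\`es que $n>c$. Voici notre r\'eponse partielle.

\begin{THM}
Pour tout $c$, il existe $n_0(c)$ tel que, si $n\ge n_0(c)$, le degr\'e de transcendance de $\CC(X,Y)$ vaut $\dim X$ dans chacun des cas suivants.
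\begin{itemize}
\item Le germe $(X,Y)$ poss\`ede une fibration transverse, m\^eme formelle.
\item $Y$ est une vari\'et\'e ab\'elienne, ou un produit dont chaque facteur est de codimension au moins $n_0(c)$ dans $Y$.
\end{itemize}
\end{THM}

\section{Introduction}
Let $Y$ be a connected projective submanifold, of dimension $n\ge1$ and codimension $c\ge 1$, of a complex manifold $X$. Assume that its normal bundle $N$ is ample. The field $\CC(X,Y)$ of meromorphic functions defined near $Y$ has transcendence degree at most $\dim X$ (see \cite{An,Ha}), with equality when the germ $(X,Y)$ is algebraic. The problem is to know when equality is forced.

When $n=c=1$, there may be no nonconstant function at all \cite{FL2}. One way to restore rigidity is to ask for {\it transverse fibrations}, i.e.\ germs of holomorphic retractions $X\to Y$. Falla Luza and Loray \cite{FL1} showed that three of them around a rational curve characterize the line in $\Pp^2$, while one or two still leave room for infinite dimensional families. When $c=1$ and $n\ge2$, every germ is algebraic, by Rossi's theorem \cite{Ro}. In higher codimension, embeddings with sufficiently positive normal bundle were studied by Griffiths \cite{Gr}. Falla Luza, Loray and Pereira \cite{FLP} proved that every transcendence degree occurs when $c\ge n$. They asked whether it is always maximal when $c<n$ \cite[Question 1.1]{FLP}, and they excluded counterexamples among leaf spaces of foliations on projective spaces. Our main result is the following.

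\begin{thm}\label{Principal}
For every $c\ge1$ there is an integer $n_0(c)$ with the following properties. Let $(X,Y)$ be as above, with $N$ ample and $n\ge n_0(c)$.
\begin{itemize}
\item If $(X,Y)$ admits one transverse fibration, even a formal one, then $\CC(X,Y)$ has transcendence degree $\dim X$.
\item If $Y$ is an abelian variety, or a product $Y_1\times\dots\times Y_s$ with $n-\dim Y_i\ge n_0(c)$ for all $i$, then such a fibration exists. Hence $\CC(X,Y)$ has transcendence degree $\dim X$.
\end{itemize}
\end{thm}

The bound depends on $c$ alone, and $N$ is an arbitrary ample bundle. It need not be split, semistable, globally generated or Griffiths positive, and $Y$ need not move in $X$. We know of no earlier result in this generality for any $c\ge2$. The theorem does not settle \cite[Question 1.1]{FLP} completely: we do not treat germs without a fibration, and our $n_0(c)$ is much larger than $c+1$. The first item is false whenever $c\ge n$ (Section \ref{sec:examples}).

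A fibration turns each infinitesimal neighborhood of $Y$ into a vector bundle on $Y$. Functions come from subsheaves of these bundles whose slope stays bounded as the order grows. In Section \ref{sec:normal} we show that an ample bundle of small rank becomes, on a suitable cover, an extension of line bundles which are numerically almost proportional. In Section \ref{sec:count} we produce the subsheaves by a count modelled on the holomorphic Morse inequalities \cite{De}, in which $h^0$ is replaced by a second Chern character.

\section{Numerical Normal Form}\label{sec:normal}
In this section and the next, $N$ is any ample bundle of rank $c$ on a projective manifold $Y$ of dimension $n\ge4$. An {\it alteration} is a generically finite surjective morphism from a connected projective manifold. We often omit pull-backs. For real divisor classes, $\beta\le\gamma$ means that $\gamma-\beta$ is nef.

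Given a nef and big rational class $H$ on a projective $n$-fold $V$, put
$$
\deg\beta=\frac{\beta H^{n-1}}{H^n},\qquad \beta\cdot\gamma=\frac{\beta\gamma H^{n-2}}{H^n},\qquad \|\beta\|^2=2(\deg\beta)^2-\beta\cdot\beta ,
$$
and $\beta^0=\beta-(\deg\beta)H$. By the Hodge index theorem, $\|\cdot\|$ is a Euclidean seminorm, and a norm if $H$ is ample. We have
$$
\|\beta\|^2=(\deg\beta)^2+\|\beta^0\|^2,\quad \beta\cdot\beta=(\deg\beta)^2-\|\beta^0\|^2,\quad |\beta\cdot\gamma|\le\|\beta\|\,\|\gamma\|.
$$
The {\it slopes} $\nu_1,\dots,\nu_r$ of a torsion free sheaf $\EE$ of rank $r$ are those of its Harder--Narasimhan filtration, repeated according to rank. All these numbers are unchanged when the data, including $H$, are pulled back by an alteration (see \cite[Lemma 3.2.2]{HL}).

Put $\chi(\EE)=2\,\mathrm{ch}_2(\EE)H^{n-2}/H^n$. Bogomolov's inequality says that $\chi\le c_1\cdot c_1/r$ for a semistable sheaf of rank $r$ (see \cite[Theorem 3.2]{La} for nef $H$). Together with the Hodge index theorem it gives, for any torsion free $\EE$,
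\begin{equation}\label{Bog}
\chi(\EE)\le\nu_1^2+\dots+\nu_r^2 .
\end{equation}

The size of $n$ is used only through the next lemma.

\begin{lemma}\label{variance}
Let $0\le p\le H$. Then $\|p^0\|^2\le1/n$. If $H$ is ample, every prime divisor $D$ satisfies
$$
\frac{(p^0)^2DH^{n-3}}{H^n}\ge\frac{(p^0\cdot D)^2}{\deg D}-\frac{\deg D}{n}.
$$
\end{lemma}

\begin{proof}
Let $Z$ be $V$ or $D$, let $d=\dim Z$, and put $\theta=pH^{d-1}Z/H^dZ$. The numbers $\binom dk p^k(H-p)^{d-k}Z/H^dZ$ form a probability distribution in $k$ with mean $d\theta$. So the mean of $k(k-1)$ is at least $d^2\theta^2-d\theta$, that is,
$$
\frac{p^2H^{d-2}Z}{H^dZ}\ge\theta^2-\frac{\theta(1-\theta)}{d-1}\ge\theta^2-\frac1n .
$$
Both assertions follow by expanding $(p^0)^2$.
\end{proof}

A {\it flag} consists of an alteration $\mu:V\to Y$ and subbundles
$$
\mu^*N=K_1\supset K_2\supset\dots\supset K_{c+1}=0
$$
such that each $A_i=K_i/K_{i+1}$ is a line bundle. The classes $q_i=A_1+\dots+A_i$ are nef, being determinants of quotients of $\mu^*N$; we put $q_0=0$. Moreover
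\begin{equation}\label{nef}
K_{i+1}\otimes\det(\mu^*N/K_{i+1})\quad\text{is nef,}
\end{equation}
since it is a quotient of $\Lambda^{i+1}\mu^*N$.

\begin{thm}\label{flag}
There is a constant $C=C(c)$ such that, for $n$ large in terms of $c$, there exist a flag and an ample rational class $H$ on $V$ satisfying
$$
w_l:=\deg A_l>0\qquad\text{and}\qquad q_i\le C\,w_l\,H\quad\text{for all } i\le l.
$$
\end{thm}

The ratios $w_i/w_l$ are not bounded, since $N$ may be very unstable. The minimization below is analogous to Gurvits' capacity in operator scaling \cite{Gu}.

\begin{proof}
Consider flags with weights $t_1\ge\dots\ge t_c>t_{c+1}=0$. Put $d_i=t_i-t_{i+1}$ and
$$
\Phi=\sum t_iA_i=\sum d_iq_i,\qquad \vol=\frac{(\Phi^n/\deg\mu)^{1/n}}{(t_1\cdots t_c)^{1/c}} .
$$
Choose an ample rational class $L$ on $Y$ such that $N$ twisted by $-L$ is nef. Then $q_i\ge iL$, so $\Phi\ge(\sum t_i)L$. Hence the infimum $\vol_0$ of $\vol$ over all weighted flags is positive. Let $\varepsilon>0$ be small and rational. The constants in $O(\cdot)$ will depend only on $c$.

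\smallskip
{\it Step 1. There is $\kappa=\kappa(c,\varepsilon)>0$ and a flag with rational weights such that $\vol\le(1+O(\varepsilon))\vol_0$ and $d_i\ge\kappa t_i$ for all $i$.}

Start with rational weights and $\vol\le(1+\varepsilon)\vol_0$. Replace by $0$ every $d_i$ smaller than $\varepsilon t_i$. This does not increase $\Phi^n$, and it multiplies each $t_i$ by at least $1-c\varepsilon$. Now each $d_i$ is either $0$ or at least $\kappa t_i$, with $\kappa=\varepsilon$.

Let $a$ be the first index with $d_a=0$, if there is one, and $b>a$ the next index with $d_b\neq0$. Put $t=t_a=t_b$ and $r=b-a+1$. By \eqref{nef}, the rank $r$ bundle $E=(K_a/K_{b+1})\otimes\det(\mu^*N/K_a)$ is nef. Since $c_1(E)=q_b+(r-1)q_{a-1}$, the number $s=\varepsilon\kappa t/c$ satisfies $s\,c_1(E)\le\varepsilon\Phi$.

Let $\zeta$ be the tautological class on the bundle $\Pp(E)$ of rank one quotients. Cut $\Pp(E)$ by $r-1$ general very ample divisors proportional to $\zeta+\eta L'$, with $L'$ ample on $V$ and $\eta>0$ small. We obtain an alteration $V'\to V$. On $V'$, keep the $K_i$ with $i\le a$ or $i>b$, and define $K_{a+1}$ by the tautological quotient, so that $q_a=\zeta$. Complete the flag arbitrarily after blowing up. Replace $d_a$ by $s$. The new class is $\Phi+s\zeta$. As $\eta\to0$, its top power divided by $\deg(V'/V)$ tends to
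$$
(\Phi+s\zeta)^n\zeta^{r-1}=\sum_k\binom nk s^k\,\Phi^{n-k}\sigma_k\le(\Phi+s\,c_1(E))^n\le(1+\varepsilon)^n\Phi^n .
$$
Here $\sigma_k$ is the direct image of $\zeta^{r-1+k}$. We used that $c_1(E)^k-\sigma_k$ is a sum of Schur classes of $E$, and that these are numerically nonnegative for a nef bundle \cite[Theorem 2.5]{DPS}.

The weights do not decrease, and at most double. So $\vol$ is multiplied by at most $1+2\varepsilon$, and the condition on the $d_i$ holds with $\kappa$ replaced by $\varepsilon\kappa/2c$. After at most $c-1$ such operations no $d_i$ vanishes.

\smallskip
{\it Step 2. The weights are almost inverse to the slopes.}

Take $H=\Phi$, and let $0<\nu_1\le\dots\le\nu_c$ be the slopes of $\mu^*N$. After blowing up, refine the Harder--Narasimhan filtration to a flag, and give it the weights $1/\nu_i$. Its class $\Phi'$ has degree $c$, so $(\Phi'^n/\Phi^n)^{1/n}\le c$ by the Khovanskii--Teissier inequality \cite[\S1.6]{Laz}. This weighted flag has $\vol\ge\vol_0$, whence
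$$
\Big(\prod t_i\nu_i\Big)^{1/c}\ge\frac{1-O(\varepsilon)}c .
$$
On the other hand, the numbers $e_i=\deg q_i-(\nu_1+\dots+\nu_i)$ are nonnegative, and
$$
1=\deg\Phi=\sum t_i\nu_i+\sum d_ie_i .
$$
Comparing arithmetic and geometric means, we get $\sum d_ie_i=O(\varepsilon)$ and $t_i\nu_i=1/c+O(\sqrt\varepsilon)$.

\smallskip
{\it Step 3. The weights are almost inverse to the $w_i$.}

Call $i$ a cut if $i=0$ or $d_i\ge\sqrt\varepsilon\,t_i$; in particular $c$ is a cut. Let $a-1<b$ be consecutive cuts, and put $t=t_a$, $r=b-a+1$. Then $t_i=t(1+O(\sqrt\varepsilon))$ for $a\le i\le b$, and both $te_{a-1}$ and $te_b$ are $O(\sqrt\varepsilon)$. Hence the degree of $K_a/K_{b+1}$ satisfies
$$
t(w_a+\dots+w_b)=r/c+O(\sqrt\varepsilon).
$$
A torsion free quotient of rank $k$ of $K_a/K_{b+1}$ defines a quotient of rank $a-1+k$ of $\mu^*N$, so its degree is at least $\nu_a+\dots+\nu_{a+k-1}-e_{a-1}$. Thus all slopes of $K_a/K_{b+1}$ equal $(1/c+O(\sqrt\varepsilon))/t$, and \eqref{Bog} gives
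$$
t^2\sum_{i=a}^bA_i\cdot A_i\le r/c^2+O(\sqrt\varepsilon).
$$
Lemma \ref{variance}, applied to the classes $d_iq_i$, gives $t\|A_i^0\|\le4/(\kappa\sqrt n)$ for $a\le i\le b$. Since $A_i\cdot A_i=w_i^2-\|A_i^0\|^2$, we find
$$
\sum_{i=a}^b(tw_i-1/c)^2\le O(\sqrt\varepsilon)+\frac{16c}{\kappa^2n}.
$$
Fix $\varepsilon$ small in terms of $c$, then take $n$ large. We obtain $t_lw_l>1/2c$ for all $l$. For $i\le l$,
$$
q_i\le\frac{\Phi}{d_i}\le\frac{\Phi}{\kappa t_l}\le\frac{2c}{\kappa}\,w_l\,\Phi .
$$
Finally add a small ample class to $\Phi$ to get $H$, and take $C=4c/\kappa$.
\end{proof}

Put $v_i=A_i/w_i-H$, a class of degree zero. These classes have small norm, but they may be far from zero on particular divisors. For a prime divisor $D$ on an alteration of $V$, we measure this by
$$
\varphi(D)=\sum_i|v_i\cdot D| .
$$
A single small effective divisor compensates for all these defects, much like the negative part of a Zariski decomposition.

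\begin{thm}\label{divisor}
Let $\delta>0$, and let $n$ be large in terms of $c$ and $\delta$. Then $\|v_i\|\le\delta$ for all $i$. Moreover, there exist an alteration $V'\to V$, an effective $\mathbb Q$-divisor $\Delta$ on $V'$ with simple normal crossing support, and a neighborhood $\Omega$ of its class in $N^1(V')_{\mathbb R}$, such that
$$
\|\Delta'\|\le\delta\qquad\text{and}\qquad\Delta'\cdot D+\varphi(D)\le\delta\deg D
$$
for every $\Delta'\in\Omega$ and every prime divisor $D$ on any alteration of $V'$.
\end{thm}

\begin{proof}
Let $0\le p\le H$ and $B_p(\beta,\gamma)=\beta\gamma pH^{n-3}/H^n$. The Hodge index theorem for $B_p$ gives
$$
B_p(\beta,\beta)\deg p\le(\beta\cdot p)^2\le\|\beta\|^2\|p\|^2\le2(\deg p)^2\|\beta\|^2 .
$$
So $B_p(\beta,\beta)\le2\|\beta\|^2$ (note that $p=0$ if $\deg p=0$). The same holds for $B_{H-p}$, and the sum of the two forms is $\beta\cdot\beta\ge-\|\beta\|^2$. Hence $|B_p(\beta,\gamma)|\le3\|\beta\|\,\|\gamma\|$.

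Let $Z=\sum\lambda_DD$ be an effective real divisor on $V$. By Lemma \ref{variance},
$$
\sum\lambda_D\frac{(p^0\cdot D)^2}{\deg D}\le B_p(p^0,Z)-(\deg p)\,p^0\cdot Z+\frac{\deg Z}n\le\frac{5\|Z\|}{\sqrt n}.
$$
By Cauchy--Schwarz, $\sum\lambda_D|p^0\cdot D|\le3n^{-1/4}\|Z\|$. Now $v_i=C(p^0-p'^0)$, where $p=q_i/Cw_i$ and $p'=q_{i-1}/Cw_i$ both lie between $0$ and $H$. With $\eta=6cCn^{-1/4}$ we obtain $\|v_i\|\le\eta$ and
$$
\varphi(Z):=\sum\lambda_D\varphi(D)\le\eta\|Z\| .
$$

Consider the closure of the convex cone of pairs $([Z],\varphi(Z))$ in $N^1(V)_{\mathbb R}\times\mathbb R$. By the last inequality, the function $\frac12\|z\|^2-s$ attains its minimum on this cone, at a point $(z,s)$ with $\|z\|\le2\eta$. Its derivative there in the direction $(D,\varphi(D))$ is nonnegative, which reads
$$
z\cdot D+\varphi(D)\le2\deg z\deg D\le4\eta\deg D .
$$
By the projection formula, this also holds for prime divisors on alterations of $V$.

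Choose an effective $\mathbb Q$-divisor $Z$ so close to $z$ that $\|Z-z\|<\eta$ and $\eta H+z-Z$ is ample. Take a log resolution $V'\to V$ of $Z$ by blowing up smooth centers, and an effective exceptional divisor $E$ with $-E$ relatively ample. Let $\Omega$ be the open set of classes $\Delta'$ on $V'$ such that $\|\Delta'-z\|<\eta$ and $\eta H+z-\Delta'$ is ample. It contains $\Delta=Z+\epsilon E$ for small rational $\epsilon>0$. The theorem holds as soon as $5\eta\le\delta$.
\end{proof}

\section{Subsheaves with bounded slope}\label{sec:count}
Put $M=C+1$ and $\delta=2^{-c}/(20M)$. We define $n_0(c)$ so that Theorems \ref{flag} and \ref{divisor} apply with this $\delta$ when $n\ge n_0(c)$, and we keep their notation. For $\alpha\in\mathbb N^c$ put
$$
w(\alpha)=\sum w_i\alpha_i,\qquad A^{-\alpha}=A_1^{-\alpha_1}\otimes\dots\otimes A_c^{-\alpha_c}.
$$
On $V$, the bundle $S^jN^*$ is filtered by the line bundles $A^{-\alpha}$ with $\sum\alpha_i=j$, and $\deg A^{-\alpha}=-w(\alpha)$.

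\begin{thm}\label{count}
Let $\EE$ be a bundle on $Y$, filtered with graded pieces $S^jN^*$, where $j$ runs through a finite set $J\subset\mathbb N$. For $a>0$, let $\PP\subset\mu^*\EE$ be the step of the Harder--Narasimhan filtration formed by the slopes $\ge-2a$. Then
$$
4a^2\rk\PP\ \ge\ \sum_\alpha\Big(\max(a-w(\alpha),0)^2-\frac{a^2}{25\cdot4^c}\Big),
$$
where the sum is over the $\alpha$ with $w(\alpha)<2a$ and $\sum\alpha_i\in J$.
\end{thm}

The point is that the pieces with $w(\alpha)\ge2a$ cost nothing, however many there are.

We first set up the count. Let $W$ be an alteration of $V$, polarized by the pull-back of $H$, and let $G$ be a real class on $W$. Until the end of Lemma \ref{pole}, {\it the Chern characters of all sheaves are multiplied by $e^G$}. In particular slopes are shifted by $\deg G$. Inequality \eqref{Bog} remains true, because discriminants are invariant under twisting.

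Call a torsion free sheaf {\it semipositive} if its slopes are $\ge0$; then all its quotients have degree $\ge0$. Any torsion free $\UU$ has a largest semipositive subsheaf $\UU_+$, and $\UU_-=\UU/\UU_+$ is torsion free with negative slopes. By \eqref{Bog},
\begin{equation}\label{minus}
\chi(\UU_-)\le se\quad\text{if the slopes of $\UU_-$ are $\ge-s$ and its degree is $\ge-e$,}
\end{equation}
where $s,e\ge0$. For a torsion free sheaf $\EE$ and a vector bundle $F$, put
$$
h(\EE)=\sup\{\chi(\VV):\VV\subset\EE\text{ semipositive}\},\qquad\ell(F)=\sup\big(h(\EE')-h(\EE)\big).
$$
The second supremum is over all exact sequences $0\to F\to\EE\to\EE'\to0$ with $\EE'$ torsion free. The number $h(\EE)$ is finite by \eqref{Bog}. From the definition, $h(F)\ge-\ell(F)$, and $\ell(F)\le\ell(F')+\ell(F/F')$ for a subbundle $F'\subset F$.

The second part of the next lemma adapts Mumford's derivation of a vanishing theorem from Bogomolov's inequality (see \cite{Re}).

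\begin{lemma}\label{line}
Let $F$ be a line bundle with twisted class $f$. Put $d=\deg f$ and $\rho=\|f^0\|$.
\begin{enumerate}
\item[(a)] We have $\ell(F)\le\rho^2-\max(d,0)^2$.
\item[(b)] Suppose that $0<\tau\le-d/2$, that $\rho^2\le\tau|d|$, and that $f\cdot D\le-\tau\deg D$ for every prime divisor $D$. Then $\ell(F)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\VV\subset\EE'$ be semipositive and let $\UU\subset\EE$ be its preimage. Then
$$
h(\EE)\ge\chi(\UU_+)=\chi(\VV)+d^2-\rho^2-\chi(\UU_-).
$$
If $\UU_-=0$, the required bounds follow. Otherwise, the cokernel of $F\to\UU_-$ is a quotient of $\VV$, so it has degree $\ge0$. Hence $F\to\UU_-$ is nonzero, therefore injective, and $d\le\deg\UU_-<0$. By \eqref{minus}, $\chi(\UU_-)\le d^2$, which gives (a).

For (b) we must show that $\chi(\UU_-)\le d^2-\rho^2$. Let $-s$ be the smallest slope of $\UU_-$. If $s\le|d|-\tau$, this follows from \eqref{minus}. Otherwise $s>|d|/2$, so the last Harder--Narasimhan quotient of $\UU_-$ has rank one. It is not a quotient of $\VV$, so $F$ injects into it. Its bidual is therefore $F(D)$, with $D$ effective of degree $|d|-s<\tau$. The absolute values of the other slopes add up to at most $\deg D$. Thus
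$$
\chi(\UU_-)\le(f+D)\cdot(f+D)+(\deg D)^2\le f\cdot f-2\tau\deg D+2(\deg D)^2,
$$
and this is at most $f\cdot f=d^2-\rho^2$.
\end{proof}

For a smooth prime divisor $D$, let $s_D(F)$ be the supremum of the twisted slopes $c_1(T)H^{n-2}/(H^n\rk T)$ of the nonzero subsheaves $T\subset F|_D$. For a line bundle this equals $f\cdot D$, and we use the same notation for singular $D$ in that case.

\begin{lemma}\label{pole}
If $D$ is smooth and $s_D(F)\le-(\deg D)^2$, then $\ell(F)\le\ell(F(D))$.
\end{lemma}

\begin{proof}
Push an extension $\EE$ of $\EE'$ by $F$ out along $F\to F(D)$. We get $\EE\subset\EE^\#$ with quotient $F(D)|_D$, and it suffices to show that $h(\EE)\ge h(\EE^\#)$. Let $\VV\subset\EE^\#$ be semipositive and $\UU=\VV\cap\EE$. Then $T=\VV/\UU$ is a subsheaf of $F(D)|_D$, say of rank $r$ on $D$. By Grothendieck--Riemann--Roch,
$$
\chi(T)\le r\,(2s_D(F)+D\cdot D)\le-r(\deg D)^2 .
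$$
The slopes of $\UU$ are $\ge-\deg D$, since $\VV(-D)\subset\UU\subset\VV$. Also $\deg\UU_-\ge-r\deg D$, since $\VV/\UU_+$ has degree $\ge0$. So $\chi(\UU_-)\le r(\deg D)^2$ by \eqref{minus}, and
$$
\chi(\UU_+)=\chi(\VV)-\chi(T)-\chi(\UU_-)\ge\chi(\VV).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We take $G=aH+2Ma\Delta$, so that $\deg G\le2a$. For $W$ we take a Kawamata cover of $V'$ \cite[Proposition 4.1.12]{Laz}: a smooth finite cover on which each component of $\Delta$ becomes $k$ times a smooth, possibly disconnected, divisor $D_s$.

For $\sigma\ge2a$, say that an integral combination $Z$ of the $D_s$ is {\it $\sigma$-admissible} if
$$
G+Z\equiv aH+M\sigma\Delta'\quad\text{for some }\Delta'\in\Omega .
$$
Choose $k$ so large that $\deg D_s\le a/2$ and that, for all $\sigma\ge2a$, every $Z$ whose coefficients are within $1$ of those of $M(\sigma-2a)\Delta$ on $W$ is $\sigma$-admissible. Put $Z(\sigma)=\lfloor M(\sigma-2a)\Delta\rfloor$ on $W$. Then $Z(2a)=0$. For $\sigma_1\le\sigma_2$, we can pass from $Z(\sigma_1)$ to $Z(\sigma_2)$ by adding one $D_s$ at a time, each intermediate divisor being $\sigma$-admissible for some $\sigma\in[\sigma_1,\sigma_2]$.

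\smallskip
{\it Blocks.} A block of level $i$ is a bundle
$$
F=A_1^{-\alpha_1}\otimes\dots\otimes A_{i-1}^{-\alpha_{i-1}}\otimes S^jK_i^*,\qquad\text{with}\quad m(F):=\sum_{l<i}w_l\alpha_l+j\min_{l\ge i}w_l .
$$
The blocks of level $1$ are the $S^jN^*$, and those of level $c$ are the $A^{-\alpha}$. For $i<c$, the sequence $0\to A_i^{-1}\to K_i^*\to K_{i+1}^*\to0$ filters $F$ by blocks of level $i+1$, its {\it children}. The number $m(F)$ is the least $w(\alpha)$ among the line bundles descending from $F$. Let $m^-(F)$ be the value of $m$ on the parent of $F$, or $0$ at level $1$. Thus $m^-(F)\le m(F)$.

The bundle $F^*$ twisted by $Cm^-(F)H$ is nef. This is clear at level $1$. At level $i+1$, the bundle $F^*=A_1^{\alpha_1}\otimes\dots\otimes A_i^{\alpha_i}\otimes S^jK_{i+1}$ becomes nef when twisted by $\sum_{l\le i}\alpha_lq_{l-1}+jq_i$, by \eqref{nef}. This class is at most $Cm^-(F)H$ by Theorem \ref{flag}.

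\smallskip
{\it Restriction to divisors.} Let $\max(2a,m^-(F))\le\sigma\le m(F)$, and let $Z$ be $\sigma$-admissible. Let $D$ be a prime divisor, smooth unless $F$ is a line bundle. We claim that
\begin{equation}\label{restrict}
s_D(F(Z))\le-\tfrac13\sigma\deg D .
\end{equation}
By Theorem \ref{divisor}, the twist contributes
$$
(G+Z)\cdot D\le\tfrac23\sigma\deg D-M\sigma\varphi(D).
$$
If $\varphi(D)\le\deg D$, each line bundle descending from $F$ satisfies
$$
A^{-\alpha}\cdot D=-\sum w_i\alpha_i(\deg D+v_i\cdot D)\le-\sigma(\deg D-\varphi(D)),
$$
and \eqref{restrict} follows. If $\varphi(D)>\deg D$, we use the nefness just proved. The untwisted slopes of subsheaves of $F|_D$ are at most $C\sigma\deg D$, and \eqref{restrict} follows from $M=C+1$.

Since $\deg D_s\le\sigma/3$, Lemma \ref{pole} applies each time we add a $D_s$. (Its components are disjoint, so they can be added one after another.) Therefore, if $m(F)\ge2a$,
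\begin{equation}\label{chain}
\ell\big(F(Z(\sigma_0))\big)\le\ell\big(F(Z(m(F)))\big),\qquad\text{where }\sigma_0=\max(2a,m^-(F)).
\end{equation}

\smallskip
{\it Blocks with $m(F)\ge2a$.} We show by descending induction on the level that the right side of \eqref{chain} is $\le0$. Let $F=A^{-\alpha}$ and $\sigma=w(\alpha)$. The twisted class of $F(Z(\sigma))$ is
$$
f=(a-\sigma)H+M\sigma\Delta'-\sum w_i\alpha_iv_i .
$$
The last two terms together have norm at most $(M+1)\delta\sigma\le\sigma/10$. So $d\le-2\sigma/5$ and $\rho\le\sigma/10$. By \eqref{restrict}, Lemma \ref{line}(b) applies with $\tau=\sigma/5$. At a lower level, $F(Z(m(F)))$ is filtered by the bundles $F'(Z(m(F)))$, where $F'$ runs through the children of $F$. These have $\ell\le0$, by \eqref{chain} for $F'$ and the induction hypothesis.

In particular, $\ell(F)\le0$ whenever $m^-(F)<2a\le m(F)$.

\smallskip
{\it Conclusion.} Start from the graded pieces of $\EE$, and replace a block by its children as long as $m<2a$ and its level is less than $c$. We end with blocks having $\ell\le0$, together with the line bundles $A^{-\alpha}$ indexed as in the statement. For these, $d\ge a-w(\alpha)$ and $\rho\le2(M+1)\delta a\le2^{-c}a/5$. By Lemma \ref{line}(a) and subadditivity, $h(\EE)$ is at least the sum in the statement.

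On the other hand, a semipositive $\VV\subset\EE$ has untwisted slopes $\ge-2a$, so $\rk\VV\le\rk\PP$. Its twisted slopes lie in $[0,2a]$, because every $A^{-\alpha}$ has untwisted degree $\le0$. Hence $h(\EE)\le4a^2\rk\PP$ by \eqref{Bog}.
\end{proof}

\section{Examples with one fibration and few functions}\label{sec:examples}
The leaf space construction of \cite[Section 3]{FLP} shows that Theorem \ref{Principal} needs a bound on the dimension.

\smallskip
{\bf Examples with $c=n$.} In $\Pp^{2n+1}$, with coordinates $(z_0:\dots:z_n:x_0:\dots:x_n)$, let $Y=\{x=0\}$. Choose $\lambda_0,\dots,\lambda_n\in\CC$ linearly independent over $\mathbb Q$, and consider
$$
\xi=\sum_i(z_i+\lambda_ix_i)\,\partial/\partial x_i .
$$
This vector field is nowhere tangent to $Y$. Its local leaf space is a germ $(X,Y)$ with ample normal bundle $\OO(1)^{n+1}/\OO=T_{\Pp^n}$, and the projection to $z$ induces a transverse fibration. Meromorphic functions near $Y$ in $\Pp^{2n+1}$ are rational \cite[Theorem 3.3]{HM}, so $\CC(X,Y)$ is the field of rational first integrals of $\xi$. In the coordinates $y_i=z_i+\lambda_ix_i$ we have $\xi=\sum\lambda_iy_i\,\partial/\partial y_i$. Hence these first integrals depend on $z$ only, and the transcendence degree is $n$.

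\smallskip
{\bf Examples with $c>n$.} Add $c-n$ coordinates which vanish on $Y$ and are annihilated by $\xi$. The normal bundle becomes $T_{\Pp^n}\oplus\OO(1)^{c-n}$, and the transcendence degree is $c<\dim X$.

\section{The case of one transverse fibration}
The functions we construct are formal at first, so we need a convergence statement. Results of this kind go back to Commichau and Grauert \cite{CG}. We prove the version that we use.

\begin{lemma}\label{converge}
If $N$ is ample, every morphism $f$ from the formal completion of $X$ along $Y$ to a complex manifold converges.
\end{lemma}

\begin{proof}
Through any point of $Y$ passes a smooth complete intersection curve in $Y$, and its normal bundle in $X$ is ample. Convergence can be checked on the Taylor series at each point, so we may assume that $Y$ is a curve. Then $N$ has a Griffiths positive Hermitian metric \cite{Um}.

Take finitely many discs $V_i'\Subset V_i\Subset U_i$ in $Y$ such that the $V_i'$ cover $Y$. We require that $X$ have coordinates $(z,x)$ near $\overline U_i$ with $Y=\{x=0\}$, and that $f(\overline U_i)$ lie in a chart of the target. View $x$ as a vector of $N_z$, with norm $|x|$. In these charts write $f_i=\sum_kf_{i,k}(z,x)$, with $f_{i,k}$ homogeneous of degree $k$ in $x$. Let $b_k$ be the supremum of $|f_{i,k}|$ over all $i$, $z\in V_i$ and $|x|\le1$. Define $b_k'$ in the same way with $U_i$.

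Let $z_0\in\overline V_i$ and $|x_0|=1$. By positivity of the curvature, a normal frame at $z_0$ provides a holomorphic section through $x_0$ whose norm is at most $\theta<1$ on a small circle around $z_0$ in $U_i$. By compactness $\theta$ can be chosen uniformly. The maximum principle gives $b_k\le\theta^kb_k'$. Fix $\lambda>1$ with $\theta\lambda<1$.

Every $z\in U_i$ lies in some $V'_j$, and there $f_i=\psi_{ij}\circ f_j\circ\phi_{ji}$, where $\phi_{ji}$ and $\psi_{ij}$ are the changes of charts. Choose $r,K>0$ such that, for all such $z$, the map $\psi_{ij}$ and its derivative are bounded by $K$ on the ball of radius $2r$ around $f_{j,0}(z)$. For small $\rho$, the map $\phi_{ji}$ sends the points $(z,x)$ with $|x|\le\rho/\lambda$ into $\{z\in V_j,\ |x|\le\rho\}$, and moves the value of $f_{j,0}$ by less than $r$.

Let $k\ge1$ and suppose that $\sum_{1\le l<k}b_l\rho^l\le r$. Replace $f_j$ by its part of degree $<k$. The composite is then defined and bounded by $K$ for $|x|\le\rho/\lambda$, and its term of degree $k$ is $f_{i,k}-d\psi_{ij}(f_{j,k})$. Cauchy's inequality gives $b_k'\le K(\lambda/\rho)^k+Kb_k$. Hence
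$$
b_k\rho^k\le2K(\theta\lambda)^k\qquad\text{if }K\theta^k\le1/2 .
$$
Choose $k_0$ with $K\theta^{k_0}\le1/2$ and $\sum_{k\ge k_0}2K(\theta\lambda)^k\le r/2$. Then choose $\rho$ so small that also $\sum_{1\le l<k_0}b_l\rho^l\le r/2$. By induction $\sum_{l\ge1}b_l\rho^l\le r$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{Principal}]
Let $\pi$ be a formal fibration; it converges by Lemma \ref{converge}. Let $I$ be the ideal of $Y$. Through $\pi$, each $\cA_k=\OO_X/I^{k+1}$ is a vector bundle on $Y$, with graded pieces $S^jN^*$ for $0\le j\le k$.

At the generic point of $V$, the inverse limit of the $\mu^*\cA_k$ is $\CC(V)[[x_1,\dots,x_c]]$. We choose the variables so that $x_1,\dots,x_i$ span $(\mu^*N/K_{i+1})^*$. Order monomials by total degree, then by $\alpha_1$, then by $\alpha_2$, and so on. The {\it leading exponent} of a nonzero series is its smallest exponent; it is additive under products. This order corresponds to the filtration of $\mu^*\cA_k$ by the $A^{-\alpha}$. So if $\Lambda$ is the set of leading exponents of a subsheaf $\PP\subset\mu^*\cA_k$, then
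\begin{equation}\label{leading}
\#\Lambda=\rk\PP,\qquad\deg\PP\le-\sum_{\alpha\in\Lambda}w(\alpha).
\end{equation}

Let $\PP_k\subset\mu^*\cA_k$ be the subsheaf of Theorem \ref{count}, and $\Lambda_k$ its set of leading exponents. The number of $\alpha$ with $w(\alpha)<t$ is asymptotic to a positive multiple of $t^c$. Each $\alpha$ with $w(\alpha)<a/2$ has $(a-w(\alpha))^2\ge a^2/4$, and $1/4>1/25$. So there is $\gamma>0$, independent of $a$, such that
$$
\#\Lambda_k\ge\gamma a^c\qquad\text{for $a$ large and } k\ge2a/\min w_i .
$$
Since $\PP_k$ has slope $\ge-2a$, \eqref{leading} gives $\sum_{\Lambda_k}(w(\alpha)-2a)\le0$. This has two consequences.

First, at least half of the elements of $\Lambda_k$ satisfy $w(\alpha)\le4a$. A hyperplane contains only $O(a^{c-1})$ such exponents, uniformly in the hyperplane. We fix $a$ so large that $\Lambda_k$ spans $\mathbb R^c$ for all large $k$.

Second, for this $a$, all the $\Lambda_k$ lie in one finite set. The projection $\mu^*\cA_{k+1}\to\mu^*\cA_k$ maps $\PP_{k+1}$ into $\PP_k$, and this map is therefore injective for large $k$. So the ranks are eventually constant. The degrees are then nonincreasing, bounded below and in a discrete set, so they are eventually constant too. Since $H$ is ample and the $\PP_k$ are reflexive, the maps $\PP_{k+1}\to\PP_k$ are eventually isomorphisms.

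For a sufficiently ample line bundle $B$ on $V$, we thus find
$$
f_1,\dots,f_c\in\varprojlim H^0(V,\mu^*\cA_k\otimes B)=\varprojlim H^0(Y,\cA_k\otimes\mu_*B)
$$
with linearly independent leading exponents. Distinct monomials in the $f_i$ have distinct leading exponents, so the $f_i$ are algebraically independent over $\CC(V)$.

Embed $\mu_*B$ in $L^{\oplus\deg\mu}$ for some line bundle $L$ on $Y$. This writes each $f_i$ as a $\CC(V)$-linear combination of formal sections of $\pi^*L$. Since $\CC(V)$ is algebraic over $\CC(Y)$, some $c$ of these sections are algebraically independent over $\CC(Y)$. They are formal maps to the total space of $L$, so they converge by Lemma \ref{converge}. Dividing them by a rational section of $L$, we get $c$ elements of $\CC(X,Y)$ algebraically independent over $\pi^*\CC(Y)$. The transcendence degree is thus at least $n+c$, and equality holds by \cite{An,Ha}.
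\end{proof}

It remains to prove the second part of Theorem \ref{Principal}. We apply Theorem \ref{count} again, this time with $a$ small.

\begin{lemma}\label{vanishing}
If $N$ is ample of rank $c$ and $\dim Y\ge n_0(c)$, then $H^1(Y,S^jN^*)=0$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Consider an extension $0\to S^jN^*\to\EE\to\OO_Y\to0$. When $2a<\min w_i$, the sum in Theorem \ref{count} reduces to the positive term $\alpha=0$. Letting $a\to0$, we see that $\mu^*\EE$ has a nonzero saturated subsheaf of degree $\ge0$. As in \eqref{leading}, its only leading exponent is $0$. So it injects into $\OO_V$, and being reflexive of degree $0$ it maps onto $\OO_V$. The extension thus splits on $V$. It splits on $Y$, because $\OO_Y$ is a direct summand of $\mu_*\OO_V$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{Principal}]
The obstruction to extending a retraction from order $j-1$ to order $j$ lies in $H^1(Y,T_Y\otimes S^jN^*)$. For an abelian variety this group vanishes by Lemma \ref{vanishing}.

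For a product, $T_Y=\bigoplus p_i^*T_{Y_i}$, where $p_i:Y\to Y_i$ is the projection. On each fiber of $p_i$, the bundle $S^jN^*$ has no sections by ampleness, and no $H^1$ by Lemma \ref{vanishing}. So $p_{i*}S^jN^*=R^1p_{i*}S^jN^*=0$, and the Leray spectral sequence gives $H^1(Y,p_i^*T_{Y_i}\otimes S^jN^*)=0$.

In both cases a formal fibration exists. It converges by Lemma \ref{converge}, and the first part applies.
\end{proof}

\begin{remark}
The same proof works whenever $T_Y$ has a filtration whose graded pieces are pull-backs under submersions with fibers of dimension at least $n_0(c)$. For instance, it covers every neighborhood with ample normal bundle of rank $c$ of the manifold of complete flags in $\CC^r$, for $r$ large in terms of $c$.
\end{remark}

\end{document}
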